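\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Image}}
\newcommand{\Ric}{\operatorname{Ric}^{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Covariance of It\^o maps and one forms]
{The covariance of an It\^o map and the Hodge decomposition
of one forms on path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a compact Riemannian manifold $M$, a point $x_0\in M$ and a time $T>0$.
The continuous paths $\sigma:[0,T]\to M$ starting at $x_0$ form a Banach
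manifold $C_{x_0}M$, which carries the Brownian motion measure $\mu$.
Functions on it are differentiated along the Bismut tangent spaces
$\HH^1_\sigma\subset T_\sigma C_{x_0}M$. When $M$ is curved, sections of
these spaces are not closed under brackets. The $L^2$ Hodge theories of
Shigekawa \cite{Shigekawa} for Wiener space and of Fang and Franchi
\cite{FF} for path groups therefore do not carry over directly.

Elworthy and Li \cite{EL00} found a space $\HH^2_\sigma$ of two-vectors
for which exterior differentiation of one forms is closable, and obtained
a self-adjoint Laplacian and a Hodge decomposition (their Theorems 4.2
and 5.1). Elworthy and Yang \cite{EYang} later showed that the harmonic
part vanishes. The decomposition rests on Theorem 2.2 of \cite{EL00}: the
It\^o map $\I$ of a gradient Brownian system pulls back $L^2$ sections of
$\HH^{1*}$ continuously, although its derivative $T\I$ does not in general
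take values in $\HH^1$. This note gives a short proof of the pull back
theorem (Theorem \ref{th:pull}), and then of the Hodge decomposition
(Theorem \ref{th:hodge}).

\bigskip

The earlier proofs of the pull back theorem begin by splitting the driving
noise, using parallel translation for a connection on $M\times\R^m$, into
two independent Brownian motions. One has the same filtration as the
solution and the other is `redundant'. In \cite{EL00} vector fields are
then represented as integrals against the redundant noise, and $L^2$ is
factorised as a tensor product. (The last step there needs more care,
since multiplication is unbounded on the Hilbert tensor product of two
$L^2$ spaces.) The most direct proof we know of is that of
\cite[Theorem 3.4]{EL07}, which also covers $L^p$ and degenerate
diffusions. It enlarges the filtration by the whole solution path, proves
conditional Burkholder--Davis--Gundy and moment estimates, and identifies
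the pull back of a form with an It\^o integral for the enlarged filtration.

We use no splitting of the noise, no enlarged filtration, and no
stochastic integral involving the form. The reason is that an $L^2$ norm
sees only a covariance. Given the path, and read in the damped parallel
frame, $T\I$ has a covariance of the form $G_{s\wedge t}$, where the matrix
$G$ solves a linear ordinary differential equation with bounded
coefficients. The two norms to be compared are then
$\int\langle\dot G_rb_r,b_r\rangle dr$ and
$\int\langle Q_rb_r,b_r\rangle dr$, for the same function $b$ and a
uniformly positive matrix $Q$. So the theorem comes down to the
boundedness of $\dot G$.

\bigskip

Several ingredients are borrowed. Conditioning the derivative of a flow on
the solution is the method of Elworthy and Yor \cite{EYor}, developed in
\cite{ELL}. Lemma \ref{le:filter} and the formula for the conditional mean
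of $T\I$ belong to that theory, see also \cite[Lemma 6]{EL06}, and are
reproved here. Our covariance is a traced, symmetric counterpart of the
conditioned exterior square studied in \cite{EL08}. Aida and Elworthy
\cite{AE} bounded the pull back of $df$ for cylindrical $f$, and used this
to transfer functional inequalities from Wiener space. We do likewise in
\S\ref{se:d}, so that neither Driver's integration by parts formula
\cite{Driver} nor Fang's spectral gap \cite{Fang} has to be quoted. The
step from the pull back theorem to closability follows \cite{EL00}, and
\S\ref{se:hodge} is standard Hilbert space theory, cf.\ \cite{BL}. The
results used without proof are It\^o calculus, the textbook facts stated in
\S\ref{se:ito}B, and elementary functional analysis.

\section{The It\^o map and the pull back of one forms}\label{se:ito}

{\bf A.} Let $\nabla$ be the Levi-Civita connection. Take a smooth bundle
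map $X:M\times\R^m\to TM$. Write $X^e=X(\cdot)e$, and $X^1,\dots,X^m$ for
the vector fields given by the standard basis. We assume that
\begin{equation}\label{X}
X(x)X(x)^*=\mathrm{id},\qquad
\nabla_vX^e=0\quad\hbox{for } v\in T_xM,\ e\perp\Ker X(x).
\end{equation}
The gradient system of an isometric embedding $M\subset\R^m$ satisfies
this. There $X(x)$ is the orthogonal projection $P(x)$ onto $T_xM$ and
$\nabla_vX^e=P\,dP(v)e$, while $P^2=P$ gives $P\,dP(v)P=0$. In general
(\ref{X}) says that $X$ induces the metric and has $\nabla$ as its
LeJan--Watanabe connection, which is the full class of systems allowed in
\cite{EL00}.

Computing in a basis adapted to $\Ker X(x)$ shows that
$\sum_j\nabla_{X^j}X^j=0$. Hence, for $B$ the canonical Brownian motion on
Wiener space $(\Omega,\p)$, $\Omega=C_0(\R^m)$, the solution from $x_0$ of
$$dx_t=X(x_t)\circ dB_t$$
has law $\mu$. The It\^o map is $\I(\omega)=x_\cdot(\omega)$. We write
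$\E^\sigma$ for integration against a regular conditional probability
$\p(\,\cdot\,|\,\I=\sigma)$. For almost every $\sigma$, functions of the
path $x_\cdot$ are constants under $\E^\sigma$.

\bigskip

{\bf B.} Let $H=L_0^{2,1}(\R^m)$ be the Cameron--Martin space, and $d_H$
the closed $H$-derivative on $L^2(\Omega)$, with domain $\D^{2,1}$. Let
$\Cyl$ be the dense subspace of $L^2(\mu)$ formed by the smooth cylindrical
functions. We need three standard facts \cite{IW}, \cite{Nualart}.

\begin{enumerate}
\item[(i)] The derivative $J_t:T_{x_0}M\to T_{x_t}M$ of the solution flow
satisfies the covariant equation $DJ_t=\sum_j\nabla_{J_t}X^j\circ dB^j_t$,
and $\sup_t|J_t|$, $\sup_t|J_t^{-1}|$ have moments of all orders. For
$f\in\Cyl$ the function $f\circ\I$ is smooth in Malliavin's sense, with
$d_H(f\circ\I)=df\circ T\I$, where \cite{Bismut}
\begin{equation}\label{TI}
T\I(h)_t=J_t\int_0^tJ_s^{-1}X(x_s)\dot h_s\,ds,\qquad h\in H.
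\end{equation}
\item[(ii)] If $F\in\D^{2,1}$ and $k\in L^2(\Omega;H)$ is adapted, then
$\E\,d_HF(k)=\E\big[F\int_0^T\langle\dot k_t,dB_t\rangle\big]$.
\item[(iii)] If $F\in\D^{2,1}$, then $\E(F-\E F)^2\le\E|d_HF|^2$.
\end{enumerate}

\bigskip

{\bf C.} The tangent space $T_\sigma C_{x_0}M$ consists of the continuous
vector fields along $\sigma$ which vanish at time $0$, with the supremum
norm. Along almost every $\sigma$ there is the damped parallel translation
$W_t:T_{x_0}M\to T_{\sigma_t}M$, given by
$\frac{D}{dt}W_t=-\frac12\Ric W_t$ and $W_0=\mathrm{id}$. By compactness
$W_t$ and $W_t^{-1}$ are bounded uniformly in $t$ and $\sigma$. The Hilbert
space $\HH^1_\sigma$ consists of the tangent vectors
\begin{equation}\label{H1}
v_t=W_t\int_0^tW_s^{-1}a_s\,ds
\qquad\hbox{with}\qquad
|v|_{\HH^1}^2:=\int_0^T|a_s|^2ds<\infty .
\end{equation}
We write $L^2\Gamma$ for square integrable sections, and $\|\cdot\|$ for
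$L^2$ norms. Measurable sections of $T^*C_{x_0}M$ will be called
\emph{geometric} one forms; they restrict to sections of $\HH^{1*}$.

The smooth cylindrical one forms are the finite sums of forms $f_0\,df_1$
with $f_0,f_1\in\Cyl$. They are dense in $L^2\Gamma\HH^{1*}$. Indeed, if
they all annihilate $v\in L^2\Gamma\HH^1$, then $dg(v_t)=0$ almost surely
for each $t$ and each $g\in C^\infty(M)$, and so $v=0$.

\begin{theorem}\label{th:pull}
The formula $\overline{T\I(h)}_\sigma=\E^\sigma\,T\I(h)$ defines a
continuous linear surjection
$$\overline{T\I(-)}:L^2(\Omega;H)\to L^2\Gamma\HH^1 .$$
Its transpose (the `co-joint' of \cite{EL00})
$$\I^*:L^2\Gamma\HH^{1*}\to L^2(\Omega;H^*)$$
is continuous and injective, with closed range. If a geometric one form
$\phi$ restricts to an element of $L^2\Gamma\HH^{1*}$, then
$\I^*\phi=\phi\circ T\I$. Thus $\I^*$ is the unique continuous extension
of the usual pull back.
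\end{theorem}

\section{The conditional covariance; proof of Theorem \ref{th:pull}}

{\bf A.} We need only one fact about conditioning on the path.

\begin{lemma}\label{le:filter}
Let $z$ be a progressively measurable process with $z_t\in\Ker X(x_t)$ and
$\E\int_0^T|z_t|^2dt<\infty$. Then
$\E^\sigma\int_0^T\langle z_t,dB_t\rangle=0$ for almost every $\sigma$.
\end{lemma}

{\it Proof.} By (\ref{TI}), $T\I(k)=0$ for $k=\int_0^\cdot z_t\,dt$. By
(i) and (ii) the stochastic integral is therefore orthogonal to
$f\circ\I$ for every $f\in\Cyl$. \hfill Q.E.D.

\bigskip

{\bf B.} For $h\in H$ the process $v_t=T\I(h)_t$ satisfies
$$Dv_t=\sum_j\nabla_{v_t}X^j\circ dB_t^j+X(x_t)\dot h_t\,dt .$$
With $R$ the curvature tensor, the It\^o correction is one half of
\begin{align*}
\sum_j\big(\nabla^2_{X^j,v}X^j+\nabla_{\nabla_vX^j}X^j\big)
&=\nabla_v\Big(\sum_j\nabla_{X^j}X^j\Big)+\sum_jR(X^j,v)X^j\\
&=-\Ric v,
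\end{align*}
so it disappears in the frame $W_t$. Define $U_t,S_t:H\to T_{x_0}M$, and
endomorphisms $A^j_t,Q_t$ of $T_{x_0}M$, by
\begin{align*}
U_th&=W_t^{-1}T\I(h)_t, & S_th&=\int_0^tW_r^{-1}X(x_r)\dot h_r\,dr,\\
A^j_tu&=W_t^{-1}\nabla_{W_tu}X^j, & Q_t&=W_t^{-1}(W_t^{-1})^* .
\end{align*}
The equation for $v$ becomes the It\^o equation
\begin{equation}\label{U}
U_th=S_th+N_t,\qquad N_t=\sum_j\int_0^tA^j_r\,U_rh\;dB^j_r .
\end{equation}
Note that $S$, $A^j$ and $Q$ are functions of the path $x_\cdot$, and that
$\sup_t|U_t|$ has moments of all orders. Choose a constant $\kappa$ which
bounds $|Q_t|$, $|Q_t^{-1}|$ and $\sum_j|A^j_t|^2$, and put
$C=\kappa^2e^{\kappa T}$.

\begin{proposition}\label{pr:cov}
For almost every $\sigma$, and all $s,t\in[0,T]$,
$$\E^\sigma U_t=S_t,\qquad \E^\sigma\,U_sU_t^*=G_{s\wedge t},$$
where
\begin{equation}\label{ode}
\dot G_t=Q_t+\sum_jA^j_t\,G_t\,(A^j_t)^*,\qquad G_0=0 .
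\end{equation}
Moreover $Q_t\le\dot G_t\le C\,Q_t$.
\end{proposition}

{\it Proof.} Fix $h$ and put $u_t=U_th$. By (\ref{X}) the components of
$N$ in an orthonormal basis have the form
$N^a_t=\int_0^t\langle z^a_r,dB_r\rangle$ with $z^a_r\in\Ker X(x_r)$.
It\^o's product rule gives
$$N^a_sN^b_t-\int_0^{s\wedge t}\langle z^a_r,z^b_r\rangle dr
=\int_0^sN^b_{r\wedge t}\langle z^a_r,dB_r\rangle
+\int_0^tN^a_{r\wedge s}\langle z^b_r,dB_r\rangle .$$
Lemma \ref{le:filter} applies to $N_t^a$ and to both integrals on the
right. Hence $\E^\sigma u_t=S_th$ and
$$\E^\sigma u_su_t^*=(S_sh)(S_th)^*
+\int_0^{s\wedge t}\sum_jA^j_r\,(\E^\sigma u_ru_r^*)\,(A^j_r)^*\,dr .$$
For almost every $\sigma$ we have $\E^\sigma\sup_t|U_t|^2<\infty$. Both
sides of these identities are then continuous in $(s,t,h)$, so one null set
serves for all $s,t,h$.

Now sum over $h$ in an orthonormal basis of $H$. The partial sums of
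$u_su_t^*$ are bounded by $\sup_t|U_t|^2$ and converge to $U_sU_t^*$. Also
$S_sS_t^*=\int_0^{s\wedge t}Q_r\,dr$, because $XX^*=\mathrm{id}$. Writing
$G_r=\E^\sigma U_rU_r^*$ we obtain
$$\E^\sigma U_sU_t^*
=\int_0^{s\wedge t}\Big(Q_r+\sum_jA^j_rG_r(A^j_r)^*\Big)dr .$$
The case $s=t$ is (\ref{ode}), and so the right hand side is
$G_{s\wedge t}$.

Since $G_t\ge0$ we have $\dot G_t\ge Q_t$. Since
$|\dot G_t|\le\kappa(1+|G_t|)$, Gronwall's lemma gives
$|\dot G_t|\le\kappa e^{\kappa T}$, and so $\dot G_t\le CQ_t$.
\hfill Q.E.D.

\bigskip

{\bf C.} \underline{Proof of Theorem \ref{th:pull}.}
Fix a path $\sigma$ as in the proposition, and take any
$\ell\in T^*_\sigma C_{x_0}M$. By the Riesz representation theorem
$$\ell(v)=\int_{(0,T]}\langle W_t^{-1}v_t,\nu(dt)\rangle$$
for a finite $T_{x_0}M$-valued measure $\nu$. Put $b_r=\nu((r,T])$. For $v$
as in (\ref{H1}), Fubini's theorem gives
$\ell(v)=\int_0^T\langle W_r^{-1}a_r,b_r\rangle dr$, and so
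$$|\ell|^2_{\HH^{1*}}=\int_0^T\langle Q_rb_r,b_r\rangle\,dr .$$
On the other hand $\ell\circ T\I$ is represented by the vector
$\int U_t^*\nu(dt)$ of $H$. By the proposition and Fubini's theorem,
$$\E^\sigma|\ell\circ T\I|_{H^*}^2
=\iint\langle G_{s\wedge t}\,\nu(dt),\nu(ds)\rangle
=\int_0^T\langle\dot G_rb_r,b_r\rangle\,dr .$$
Therefore
\begin{equation}\label{key}
|\ell|^2_{\HH^{1*}}\ \le\ \E^\sigma|\ell\circ T\I|_{H^*}^2\ \le\
C\,|\ell|^2_{\HH^{1*}}
\qquad\hbox{for all }\ell\in T^*_\sigma C_{x_0}M .
\end{equation}

The rest is duality. Let $h\in L^2(\Omega;H)$. For almost every $\sigma$
the Bochner integral $w_\sigma=\E^\sigma T\I(h)$ exists in
$T_\sigma C_{x_0}M$, and by (\ref{key})
$$|\ell(w_\sigma)|^2\le C\,|\ell|^2_{\HH^{1*}}\,\E^\sigma|h|_H^2
\qquad\hbox{for all }\ell .$$
So $\ell\mapsto\ell(w_\sigma)$ is given by a vector of $\HH^1_\sigma$ with
squared norm at most $C\,\E^\sigma|h|_H^2$. That vector is $w_\sigma$,
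since the functionals $\ell$ separate points. Integrating in $\sigma$ gives
$\|\overline{T\I(h)}\|^2\le C\|h\|^2$.

Given $v\in L^2\Gamma\HH^1$, written as in (\ref{H1}), take
$\dot h_s=X(x_s)^*a_s(x_\cdot)$. Then $\|h\|=\|v\|$. As $h$ is a function
of the path, $\overline{T\I(h)}_t=W_tS_th=v_t$. Thus $\overline{T\I(-)}$
has an isometric right inverse. It is therefore onto, and its transpose
satisfies
\begin{equation}\label{norms}
\|\phi\|^2\le\|\I^*\phi\|^2\le C\|\phi\|^2 .
\end{equation}
Hence $\I^*$ is injective with closed range.

Finally let $\phi$ be geometric, with restriction in $L^2\Gamma\HH^{1*}$.
Then $\phi\circ T\I\in L^2(\Omega;H^*)$ by (\ref{key}), and
$\E\,\phi(T\I(h))=\int\phi_\sigma(w_\sigma)\,d\mu$ for every
$h\in L^2(\Omega;H)$. This says that $\phi\circ T\I=\I^*\phi$.
\hfill Q.E.D.

\section{Closability of exterior differentiation}\label{se:d}

{\bf A.} We begin with functions.

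\begin{proposition}\label{pr:d0}
The operator $d:\Cyl\subset L^2(\mu)\to L^2\Gamma\HH^{1*}$ is closable,
and its closure $\bar d$ has closed range.
\end{proposition}

{\it Proof.} On $\Cyl$ we have $d_H(f\circ\I)=\I^*df$. If $f_i\to0$ and
$df_i\to\phi$, then $\I^*\phi=0$ because $d_H$ is closed, and so $\phi=0$.
By (iii) and (\ref{norms}),
$$\Big\|f-\int f\,d\mu\Big\|^2\le C\,\|\bar df\|^2$$
on $\Cyl$, and hence on $\Dom(\bar d)$. So if $\bar df_i$ converges then
$f_i-\int f_i\,d\mu$ converges too, and the limit of $\bar df_i$ lies in
the range of $\bar d$. \hfill Q.E.D.

\bigskip

{\bf B.} Next we recall from \cite{EL00} the definition of $\HH^2_\sigma$.
Complete $\wedge^2H$ as a Hilbert space, and $\wedge^2T_\sigma C_{x_0}M$ in
the projective norm. The map $\wedge^2T\I$ between them is bounded, with
integrable norm. To see this, let $\beta$ be a bounded bilinear form on
$C_0(T_{x_0}M)$. Its restriction to $L_0^{2,1}(T_{x_0}M)$ has squared
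Hilbert--Schmidt norm $\E\,\beta(w,w')^2\le\mathrm{const}\,|\beta|^2$,
where $w,w'$ are independent Brownian motions. By duality and (\ref{TI}),
$|\wedge^2T\I|\le\mathrm{const}\,\sup_t|J_t|^2\sup_t|J_t^{-1}|^2$.

The space $\HH^2_\sigma$ is the image of the bounded map
$\E^\sigma\wedge^2T\I$, with the quotient Hilbert norm. Composition with
that map identifies $L^2\Gamma\HH^{2*}$ with a closed subspace of
$L^2(\mu;(\wedge^2H)^*)$. Denote this isometry by $\psi\mapsto\hat\psi$.
If $\psi$ is the restriction of a two form on $C_{x_0}M$, then
$$\hat\psi_\sigma(h\wedge k)=\E^\sigma\,\psi\big(T\I(h),T\I(k)\big),
\qquad h,k\in H .$$

\underline{Remark:} The space $\HH^2_\sigma$ does not depend on $X$. This
is announced in \cite{EL00} and proved in \cite{EL08}; we make no use of it.

\bigskip

{\bf C.} For $h\in H$ write $\partial_hF=d_HF(h)$ and
$\partial_h^*F=F\int_0^T\langle\dot h_t,dB_t\rangle-\partial_hF$. The
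exterior derivative on Wiener space is the $L^2$ closure of
$$d_H\theta(h,k)=\partial_h\,\theta(k)-\partial_k\,\theta(h),$$
defined on those $\theta:\Omega\to H^*$ which are smooth in Malliavin's
sense. Let $F=f\circ\I$ with $f\in\Cyl$. By (ii), and then by closure,
every $\theta$ in the domain satisfies
\begin{equation}\label{ibp}
\E\big[F\,d_H\theta(h,k)\big]
=\E\big[\theta(k)\,\partial_h^*F-\theta(h)\,\partial_k^*F\big].
\end{equation}

On $C_{x_0}M$ we allow the same initial domains as \cite{EL00}. Thus
$\mathcal D$ is any linear space of differentiable geometric one forms,
containing the smooth cylindrical ones, whose elements $\phi$ satisfy:
\begin{enumerate}
\item[(a)] $\phi$ and $d\phi$ restrict to elements of $L^2\Gamma\HH^{1*}$
and $L^2\Gamma\HH^{2*}$;
\item[(b)] $\phi\circ T\I\in\Dom(d_H)$, and
$d_H(\phi\circ T\I)=d\phi\circ\wedge^2T\I$.
\end{enumerate}
The smooth cylindrical forms are themselves such a space. Indeed, for
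$\phi=f_0\,df_1$ and $F_i=f_i\circ\I$, the form $\phi\circ T\I=F_0\,d_HF_1$
is smooth, with exterior derivative
$d_HF_0\wedge d_HF_1=d\phi\circ\wedge^2T\I$. Both forms are in $L^2$, and
(a) follows on conditioning.

\begin{theorem}\label{th:d1}
The operator $d:\mathcal D\subset L^2\Gamma\HH^{1*}\to L^2\Gamma\HH^{2*}$
is densely defined and closable. Its closure $\bar d^1$ satisfies
$\Image\bar d\subset\Ker\bar d^1$.
\end{theorem}

{\it Proof.} Density was shown in \S\ref{se:ito}C. For $\phi\in\mathcal D$,
condition (b) turns (\ref{ibp}) into
$$\int f\;\widehat{d\phi}(h\wedge k)\,d\mu
=\E\big[\I^*\phi(k)\,\partial_h^*F-\I^*\phi(h)\,\partial_k^*F\big].$$
Suppose $\phi_i\to0$ and $d\phi_i\to\psi$. The right hand side tends to
zero by Theorem \ref{th:pull}, since $\partial^*_hF$ and $\partial^*_kF$
are in $L^2$. So $\int f\,\hat\psi(h\wedge k)\,d\mu=0$ for all $f\in\Cyl$
and $h,k\in H$, which gives $\psi=0$. Applied to a constant sequence, this
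also shows that $d$ is well defined on the $L^2$ classes of elements of
$\mathcal D$.

Finally $\Ker\bar d^1$ is closed and contains $df$ for each $f\in\Cyl$, so
it contains $\Image\bar d$. \hfill Q.E.D.

\section{The Laplacian on one forms and the decomposition theorem}
\label{se:hodge}

Put
$$K=\Ker\bar d^1\cap\Ker\bar d^*,\qquad E_0=\Image\bar d,\qquad
E_1=\overline{\Image(\bar d^1)^*} .$$
The space $E_0$ is closed by Proposition \ref{pr:d0}. It is orthogonal to
$E_1=(\Ker\bar d^1)^\perp$ by Theorem \ref{th:d1}. Since
$E_0^\perp=\Ker\bar d^*$, it follows that
$$L^2\Gamma\HH^{1*}=K\oplus E_0\oplus E_1,\qquad
\Ker\bar d^1=K\oplus E_0 .$$

Von Neumann's theorem \cite[Theorem X.25]{RS} says that if $L$ is closed
and densely defined, then $L^*L$ is nonnegative and self-adjoint; its
kernel is $\Ker L$. So $\bar d\bar d^*$ and $(\bar d^1)^*\bar d^1$ are
nonnegative and self-adjoint, with kernels $E_0^\perp$ and $E_1^\perp$. A
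self-adjoint operator is reduced by its kernel. In the decomposition above
these two operators are therefore $0\oplus L_0\oplus0$ and
$0\oplus0\oplus L_1$, with $L_i$ injective, nonnegative and self-adjoint on
$E_i$. Their sum, on the intersection of their domains, is
$0\oplus L_0\oplus L_1$. We have proved:

\begin{theorem}\label{th:hodge}
The operator $\Delta^1=(\bar d^1)^*\bar d^1+\bar d\bar d^*$ is nonnegative
and self-adjoint, with $\Ker\Delta^1=\Ker\bar d^1\cap\Ker\bar d^*$. There
is an orthogonal decomposition
$$L^2\Gamma\HH^{1*}=\Ker\Delta^1\oplus\Image\bar d\oplus
\overline{\Image(\bar d^1)^*},$$
and each class in $L^2H^1(C_{x_0}M)=\Ker\bar d^1/\Image\bar d$ contains
exactly one element of $\Ker\Delta^1$.
\end{theorem}

\end{document}
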